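# A convexity proof of Lipschitz regularity for the harmonic map heat flow into CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Segatti, Sire and Wang proved that the harmonic map heat flow from $\mathbb R^n$ into a CAT(0) space $X$ is Lipschitz in space and $\frac12$-Hölder in time. We give a one-page proof, with an explicit constant and without their boundedness hypothesis. Two flows and a solution of the heat equation together form a flow into $X\times X\times\mathbb R$, and this flow cannot leave the convex set $\{d(p,q)\le r\}$. We also give a short proof of their other main theorem, on elliptic regularization and Hölder continuity over a complete manifold, in a stronger form.

## 1. Introduction

### Setting and results

Let $M$ be a complete Riemannian $n$-manifold without boundary. A *Hadamard space* is a complete CAT(0) space. As in [LSSW], the target $(X,d)$ is a separable Hadamard space. Write
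$$E(f)=\frac12\int_M|\nabla f|^2,\qquad D(f,g)=\Big(\int_M d^2(f,g)\Big)^{1/2}$$
for the Korevaar–Schoen energy and the $L^2$ distance.

Let $u_0\in H^1_{\rm loc}(M,X)$ have finite energy, and put $H=\{v: D(v,u_0)<\infty\}$. This is a Hadamard space whose geodesics are pointwise geodesics. It is $L^2(M,X)$ when $u_0\in H^1(M,X)$.

A *flow* from $u_0$ is a locally absolutely continuous curve $(u_t)_{t\ge0}$ in $H$, with bounded energy, that satisfies the evolution variational inequality
$$\frac12\frac{d}{dt}D^2(u_t,v)+E(u_t)\le E(v)\quad\text{in }\mathscr D'(0,\infty),\quad\text{for all }v\in H\text{ with }E(v)<\infty. \tag{EVI}$$
The *suitable weak solutions* of [LSSW] are the flows whose metric speed $|u'|$ is square integrable.

**Theorem A.** *Let $M=\mathbb R^n$. Every flow has a representative such that, for all $x,y\in\mathbb R^n$ and $0<t\le s$,*
$$d\big(u_t(x),u_s(y)\big)\le (8\pi t)^{-n/4}\sqrt{2E(u_0)}\,\Big(|x-y|+\sqrt{s-t}\Big).$$

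This contains [LSSW, Theorem 1.2], which also assumes that $u_0$ has bounded image. There, as here, the constants degenerate as $t\to0$. They must, since $u_0$ need not be Lipschitz.

For $\varepsilon>0$ and locally absolutely continuous curves $\gamma:[0,\infty)\to H$, define as in [LSSW, §§2–3]
$$I_\varepsilon(\gamma)=\int_0^\infty e^{-t/\varepsilon}\Big(\frac12|\gamma'|^2+\frac1\varepsilon E(\gamma_t)\Big)dt,\qquad V_\varepsilon(v)=\inf_{\gamma_0=v}I_\varepsilon(\gamma).$$

**Theorem B.** *Let $M$ be any complete manifold.*

1. *$I_\varepsilon$ has a unique minimizer $u^\varepsilon$ starting at $u_0$. It is the only continuous curve from $u_0$ satisfying*
$$\frac12\frac d{dt}D^2(u^\varepsilon_t,v)+V_\varepsilon(u^\varepsilon_t)\le V_\varepsilon(v)\quad\text{in }\mathscr D'(0,\infty),\quad\text{whenever }E(v)<\infty.\tag{1}$$
2. *There is a unique flow $u$ from $u_0$. It satisfies $E(u_t)\le E(u_0)$, $\int_0^\infty|u'|^2\le2E(u_0)$, and*
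$$\sup_{t\ge0}D^2(u^\varepsilon_t,u_t)\le2\varepsilon E(u_0).$$
3. *$u$ has a locally Lipschitz representative on $M\times(0,\infty)$.*

This contains [LSSW, Theorem 1.1]. That theorem gives no rate in part 2, and in part 3 it gives local Hölder continuity for locally compact $X$.

### Previous work

Mayer [M] and Jost [J] constructed the flow; see also [AGS]. The known proofs of Lipschitz regularity are the following.

- Lin, Segatti, Sire and Wang [LSSW] use elliptic regularization, a parabolic frequency function and metric differentiability.
- Zhang and Zhu [ZZ] prove local Lipschitz continuity in space and time on manifolds, for bounded data, together with a Bochner inequality. They show that $d^2(u,v)$ is subcaloric for two flows $u,v$, and then use a Hamilton–Jacobi and viscosity argument. Han, Zhang and Zhu [HZZ] extend this to RCD domains.
- Lin and Wang [LW] give the simplest earlier proof I know. They interpolate between a solution and its translate with a variable parameter. The Korevaar–Schoen tensor inequality [KS, Lemma 2.4.2], which rests on quadrilateral comparison, then yields a weak differential inequality for the energy density. They conclude by Moser iteration. On $\mathbb R^n$ this is done for $u^\varepsilon$, uniformly in $\varepsilon$. On manifolds of bounded geometry it is done for the flow itself.

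### What is new

The contribution is the proof, since Lipschitz regularity itself is known. Theorem A follows directly from (EVI) by one nearest-point projection. The argument needs no regularization, variable interpolation, pull-back tensor, Bochner-type inequality or iteration. The only analytic estimate is Cauchy–Schwarz against the heat kernel. This proof is in §3, after standard facts in §2, and does not depend on the later sections.

Section 4 proves parts 1 and 2 of Theorem B by a first variation and a Cauchy estimate. It uses no compactness and no existence theorem for gradient flows. Section 5 proves part 3 by the same projection and freezing of coefficients. The Bochner inequality and RCD domains are not treated.

Several ideas are borrowed. Viewing domination of semigroups as invariance of a convex set is due, in Hilbert spaces, to Ouhabaz [O] and Barthélemy [Ba], following Brezis [Br]. Projection onto a ball is used in [HZZ] to preserve boundedness. Comparison with translates appears in [KS, ZZ, LW]. The value function and identity (10) come from [RSSS]. Freezing coefficients is the classical method of Morrey and Campanato.

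## 2. Standard facts

**Geometry** [BH, Chapters II.1–II.2]. In a Hadamard space, the distance between two constant-speed geodesics is a convex function of the parameter. Nearest-point projection onto a nonempty closed convex set is $1$-Lipschitz. Products of Hadamard spaces, with the $\ell^2$ metric, are Hadamard.

**Energy** [KS, §1]. The density $|\nabla f|^2$ is the weak limit, as $r\to0$, of
$$\frac{n+2}{|B_r(x)|}\int_{B_r(x)}\frac{d^2(f(x),f(y))}{r^2}\,dy .$$
For real-valued $f$ it is the usual squared gradient. The energy is lower semicontinuous on $H$. The definition shows that $E$ is convex along geodesics of $H$, and that
$$|\nabla(f,g)|^2=|\nabla f|^2+|\nabla g|^2,\qquad |\nabla(\Phi\circ f)|\le \operatorname{Lip}(\Phi)\,|\nabla f|.\tag2$$

In particular, the real functions $d(f,q)$ have gradient at most $|\nabla f|$. Also, $d(f(x),f(y))$ is the supremum of $|d(f(x),q)-d(f(y),q)|$ over a countable dense set of points $q$. So a map with locally bounded density has a locally Lipschitz representative. For the same reason, on $\mathbb R^n$ we have $d(f(x+\xi),f(x))\le|\xi|\int_0^1|\nabla f|(x+s\xi)\,ds$ for a.e. $x$. Hence
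$$D\big(f(\cdot+\xi),f\big)\le\sqrt{2E(f)}\,|\xi|.\tag3$$

**Flows.** Integrating (EVI) gives $\frac12D^2(u_s,v)-\frac12D^2(u_t,v)\le\int_t^s(E(v)-E(u_r))\,dr$ for $0\le t\le s$. Taking $t=0$ and $v=u_0$ gives
$$D(u_\tau,u_0)\le\sqrt{2E(u_0)\,\tau}.\tag4$$
Letting $s\downarrow t$ instead, and using lower semicontinuity, gives for *every* $t\ge0$
$$\frac12\frac{d^+}{dt}D^2(u_t,v)\le E(v)-E(u_t),\tag5$$
where $d^+/dt$ is the upper right derivative.

**The heat semigroup.** Let $P_t$ be the heat semigroup of $M$, with smooth kernel $p_t$. By Cauchy–Schwarz,
$$|P_tz(x)|\le p_{2t}(x,x)^{1/2}\,\|z\|_{L^2}.\tag6$$
If $z_0\in H^1(M)$, then $z_t=P_tz_0$ is a flow with target $\mathbb R$. Indeed, $E(z_t)+\int_0^t\|\partial_sz_s\|^2_{L^2}\,ds=E(z_0)$, and for $f\in H^1(M)$,
$$\frac12\frac d{dt}\|z_t-f\|_{L^2}^2=\int\nabla z_t\cdot\nabla(f-z_t)\le E(f)-E(z_t).$$

## 3. Proof of Theorem A

Since the distance is convex, the set
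$$K=\{(p,q,r)\in X\times X\times\mathbb R:\ d(p,q)\le r\}$$
is closed and convex. Let $\Pi$ be the nearest-point projection onto $K$. By (2), composing with $\Pi$ does not increase energy.

**Proposition 1.** *Let $u,v$ be flows on $M$ with $D(u_0,v_0)<\infty$. Then for every $t>0$,*
$$d(u_t,v_t)\le P_t\big[d(u_0,v_0)\big]\quad\text{a.e. on }M.$$

*Proof.* By (2), $z_0=d(u_0,v_0)$ lies in $H^1(M)$. Put $U_t=(u_t,v_t,P_tz_0)$. Squared distances and energies add over the three factors, so $U$ is a flow into $X\times X\times\mathbb R$. It starts in $K$, and we must show that it stays there.

Let
$$\delta(t)=\|\operatorname{dist}(U_t,K)\|_{L^2}=D(U_t,\Pi U_t).$$
Then $\delta(0)=0$ and $|\delta(s)-\delta(t)|\le D(U_s,U_t)$, so $\delta$ is finite and locally absolutely continuous. Fix $t$. We have $\delta(s)\le D(U_s,\Pi U_t)$ for all $s$, with equality at $s=t$. So (5), with the test map $\Pi U_t$, gives
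$$\frac12\frac{d^+}{dt}\delta^2(t)\le E(\Pi U_t)-E(U_t)\le0 .$$
Hence $\delta\equiv0$. ∎

*Proof of Theorem A.* On $\mathbb R^n$, Proposition 1 and (6) give
$$d(u_t,v_t)\le(8\pi t)^{-n/4}D(u_0,v_0)\quad\text{a.e.}$$
Apply this to the flows $v_t=u_t(\cdot+\xi)$ and $v_t=u_{t+\tau}$. Put $L=(8\pi t)^{-n/4}\sqrt{2E(u_0)}$. By (3) and (4), for a.e. $x$,
$$d\big(u_t(x),u_t(x+\xi)\big)\le L|\xi|,\qquad d\big(u_t(x),u_{t+\tau}(x)\big)\le L\sqrt\tau .$$

It remains to choose representatives. By Fubini, for $x$ in a set $S$ of full measure, $d(u_t(x),u_t(y))\le L|x-y|$ for a.e. $y$. Given $x,x'\in S$, let $y\to x$ through points that are good for both. This shows that $u_t$ is $L$-Lipschitz on $S$, so it extends to an $L$-Lipschitz map on $\mathbb R^n$. For these continuous representatives, both inequalities hold at every $x$. The triangle inequality finishes the proof. ∎

## 4. Proof of Theorem B, parts 1 and 2

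This section uses only that $E\ge0$ is convex and lower semicontinuous on the Hadamard space $H$. We need two standard comparisons with the Euclidean plane.

If $m,m'$ are the midpoints of $[p,q]$ and $[p',q']$, then [KS, Corollary 2.1.3]
$$D^2(m,m')\le\tfrac12D^2(p,p')+\tfrac12D^2(q,q')-\tfrac14\big(D(p,q)-D(p',q')\big)^2.\tag7$$
If $p_\alpha$ is the point a fraction $\alpha$ of the way from $v$ to $p$, and $q_\beta$ is defined likewise, then triangle comparison and the law of cosines give
$$D^2(p_\alpha,q_\beta)\le\alpha\beta D^2(p,q)+(\alpha-\beta)\big(\alpha D^2(p,v)-\beta D^2(q,v)\big).\tag8$$

Write $I=I_\varepsilon$ and $V=V_\varepsilon$. Constant curves show that $0\le V\le E$. The functional $I$ is convex under geodesic interpolation of curves, because $D$ and $E$ are convex. Hence $V$ is convex.

**Step 1: minimizers.** Suppose $V(v)<\infty$. Let $\gamma,\eta$ be curves from $v$ with finite $I$, and put $\ell(t)=D(\gamma_t,\eta_t)$. Their midpoint curve is a competitor for $V(v)$, so (7) gives
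$$\frac18\int_0^\infty e^{-t/\varepsilon}\ell'(t)^2\,dt\le\frac12I(\gamma)+\frac12I(\eta)-V(v).\tag9$$
Since $\ell(0)=0$, every minimizing sequence is Cauchy, locally uniformly in $t$. Its limit is a minimizer: Fatou's lemma handles the energy term, and a weak $L^2$ limit of the speeds bounds the speed of the limit. By (9) the minimizer is unique.

Every tail of a minimizer $\gamma$ is a minimizer. Thus
$$V(\gamma_t)=\int_t^\infty e^{(t-s)/\varepsilon}\Big(\frac12|\gamma'|^2+\frac1\varepsilon E(\gamma_s)\Big)ds.$$
Differentiating,
$$-\frac d{dt}V(\gamma_t)=\frac12|\gamma'|^2+\frac1\varepsilon(E-V)(\gamma_t)\ge0\quad\text{a.e.}\tag{10}$$
Take $\gamma=u^\varepsilon$ and put $\omega_\varepsilon(t)=(E-V)(u_t^\varepsilon)\ge0$. Since $0\le V(u^\varepsilon_t)\le V(u_0)\le E(u_0)$, we obtain
$$\int_0^\infty|(u^\varepsilon)'|^2\le2E(u_0),\qquad\int_0^\infty\omega_\varepsilon\le\varepsilon E(u_0),\qquad E(u^\varepsilon_t)\le E(u_0)+\omega_\varepsilon(t).\tag{11}$$

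**Step 2: proof of (1).** Let $\gamma=u^\varepsilon$, let $E(v)<\infty$, and put $\rho(t)=D^2(\gamma_t,v)$. Fix $0<\tau<T$ and $0<\theta<1$, and let $\varphi(t)=(t-T+\tau)^+/\tau$.

For $t\le T$, let $\sigma_t$ be the point a fraction $\theta\varphi(t)$ of the way from $\gamma_t$ to $v$. After time $T$, continue $\sigma$ by the minimizer from $\sigma_T$. Apply (8) with the fractions $1-\theta\varphi$, and use convexity of $E$ and $V$. Almost everywhere on $[0,T]$ this gives
$$|\sigma'|^2\le|\gamma'|^2-\theta\varphi'\rho'+\theta^2\varphi'(\varphi\rho)',\qquad E(\sigma)\le E(\gamma)+\theta\varphi E(v),$$
and at time $T$ it gives
$$V(\sigma_T)\le V(\gamma_T)+\theta\big(V(v)-V(\gamma_T)\big).$$
Insert these in $I(\gamma)\le I(\sigma)$, divide by $\theta$, and let $\theta\to0$:
$$\frac1{2\tau}\int_{T-\tau}^Te^{-t/\varepsilon}\rho'\,dt\le\frac\tau\varepsilon E(v)+e^{-T/\varepsilon}\big(V(v)-V(\gamma_T)\big).$$
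Letting $\tau\to0$ gives $\frac12\rho'(T)\le V(v)-V(\gamma_T)$ for a.e. $T$. Since $\rho$ is locally absolutely continuous, this is (1).

**Step 3: uniqueness.** We use the usual doubling of the time variable. Let $F$ be $E$ or $V$. Suppose two continuous curves $c=a,b$ satisfy
$$\frac12\frac d{dt}D^2(c_t,v)+F(c_t)\le F(v)+\omega_c(t)\quad\text{whenever }F(v)<\infty,$$
with $F(c)$ and $\omega_c$ locally integrable. Adding the inequality for $a_s$ with $v=b_t$ to the one for $b_t$ with $v=a_s$ gives
$$\tfrac12(\partial_s+\partial_t)D^2(a_s,b_t)\le\omega_a(s)+\omega_b(t)$$
in distributions. Test this with $\psi(t)\kappa_j(s-t)$, where $\psi\ge0$ and $\kappa_j\ge0$ is an approximate identity. In the limit,
$$\frac12\frac d{dt}D^2(a_t,b_t)\le\omega_a(t)+\omega_b(t).\tag{12}$$

With $F=E$ and zero errors, (12) shows that flows are unique.

With $F=V$, it shows that solutions of (1) are unique, once we know that (1) extends to every test point $v$ with $V(v)<\infty$. To see this, let $\eta$ be the minimizer from $v$, and choose $s_j\downarrow0$ with $E(\eta_{s_j})<\infty$. Then $\eta_{s_j}\to v$, and $V(\eta_{s_j})\le V(v)$ by (10). So (1) passes from $\eta_{s_j}$ to $v$. This proves part 1.

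**Step 4: convergence.** Since $V\le E$, inequality (1) implies
$$\frac12\frac d{dt}D^2(u^\varepsilon_t,v)+E(u^\varepsilon_t)\le E(v)+\omega_\varepsilon(t).\tag{13}$$
By (12) and (11),
$$\sup_{t\ge0}D^2(u^\varepsilon_t,u^{\varepsilon'}_t)\le2(\varepsilon+\varepsilon')E(u_0).$$
So $u^\varepsilon$ converges uniformly to a curve $u$, at the stated rate.

We have $\omega_\varepsilon\to0$ in $L^1$. Lower semicontinuity and Fatou's lemma therefore turn (13) into (EVI). Likewise, (11) gives $\int_0^\infty|u'|^2\le2E(u_0)$, and $E(u_t)\le E(u_0)$ for a.e. $t$. The last bound extends to all $t$ by lower semicontinuity. This proves part 2. ∎

## 5. Proof of Theorem B, part 3

A general manifold has no spatial translations, so we compare with Euclidean harmonic maps on small balls. We use two more foundational facts from [KS] about maps into Hadamard spaces. Neither concerns regularity.

- **Coordinates** [KS, §§1.8–1.9 and Theorem 2.3.2]. In a chart, $|\nabla f|^2=g^{ij}\pi_{ij}$, where $(\pi_{ij})$ is a positive semidefinite matrix of locally integrable functions, independent of $g$. The entry $\pi_{ii}$ is the weak limit, as measures, of $s^{-2}d^2(f(\cdot+se_i),f)$ as $s\to0$.
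- **Dirichlet problem** [KS, §1.12 and Theorem 2.2]. Two $H^1$ maps $f,h$ on a ball $B$ have the same trace exactly when $d(f,h)\in H_0^1(B)$. Maps with equal traces can be glued, and their energies add. Among maps with the trace of $f$ there is a unique energy minimizer, called *harmonic*.

Write $\|\cdot\|_r$ for the root mean square over the Euclidean ball $B_r$. The next lemma is known from [KS], but the projection $\Pi$ gives a quick proof.

**Lemma 2.** *If $h:B_r\to X$ is harmonic for the Euclidean metric, then $\|\nabla h\|_{r/2}\le\|\nabla h\|_r$.*

*Proof.* For small $\xi$, put $h^\xi=h(\cdot+\xi)$ and $w=d(h,h^\xi)$. Let $b<r-|\xi|$, and let $z$ be the harmonic function on $B_b$ with the trace of $w$.

The map $U=(h,h^\xi,z)$ is harmonic on $B_b$, and its trace lies in $K$. So $\Pi U$ has the same trace and no more energy. By uniqueness $\Pi U=U$, that is, $w\le z$.

The function $z^2$ is subharmonic and equals $w^2$ on $\partial B_b$. Hence for $a<b$, the mean of $w^2$ on $\partial B_a$ is at most its mean on $\partial B_b$. The spherical means of $w^2$ are thus nondecreasing, and so are its means over balls. In particular $\|w\|_{r/2}^2\le\|w\|_b^2$ for $r/2<b<r-|\xi|$. Take $\xi=se_i$, divide by $s^2$, and sum over $i$. Then let $s\to0$, and finally $b\to r$. ∎

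**Step 1: the time variable.** By (12), $s\mapsto D(u_{s+\tau},u_s)$ is nonincreasing. Therefore
$$\frac t2\,D^2(u_{t/2+\tau},u_{t/2})\le\int_0^{t/2}D^2(u_{s+\tau},u_s)\,ds\le\tau^2\int_0^\infty|u'|^2\le2\tau^2E(u_0).$$
Apply Proposition 1 and (6), starting at time $t/2$. This gives
$$d\big(u_{t+\tau}(x),u_t(x)\big)\le2\tau\sqrt{p_t(x,x)E(u_0)/t}\quad\text{for a.e. }x.\tag{14}$$

**Step 2: each time slice almost minimizes energy.** Let $(x_0,t)$ range over a compact subset of $M\times(0,\infty)$. The constants $r_0\le1$, $\Lambda$ and $C$ below are uniform on this set. Put $f=u_t$, and use normal coordinates at $x_0$ on balls $B_r$ with $r\le r_0$.

By (14), $d(u_{t+\tau},f)\le\Lambda\tau$ a.e. on $B_{r_0}$. Let $v$ have finite energy and equal $f$ outside $B_r$. The inequality $a^2-b^2\ge-2b|a-b|$, for $a,b\ge0$, gives
$$D^2(u_{t+\tau},v)-D^2(f,v)\ge-2\Lambda\tau\int_{B_r}d(f,v).$$
So (5) yields
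$$E(f)\le E(v)+\Lambda\int_{B_r}d(f,v).\tag{15}$$

**Step 3: the space variable.** Let $h$ be the Euclidean harmonic map on $B_r$ with the trace of $f$. Let $F=|\nabla f|$ and $G=|\nabla h|$, both computed in the Euclidean metric. Put $A(r)=\|F\|_r$, so that $\|G\|_r\le A(r)$.

By (2) and the Poincaré inequality in $H^1_0(B_r)$, we have $\|d(f,h)\|_r\le CrA(r)$. Riemannian and Euclidean energies and volumes on $B_r$ agree up to factors $1+O(r)$. Hence (15), with $v=h$ on $B_r$, gives
$$\|F\|_r^2-\|G\|_r^2\le Cr\big(A(r)+\Lambda\big)^2.\tag{16}$$

Let $m$ be the pointwise midpoint of $f$ and $h$. Convexity of the distance gives $4|\nabla m|^2\le F^2/\lambda+G^2/(1-\lambda)$ a.e., for every rational $\lambda\in(0,1)$. Taking the infimum over $\lambda$ gives $2|\nabla m|\le F+G$. Since $m$ has the trace of the minimizer $h$, it follows that $2\|G\|_r\le\|F+G\|_r$. The parallelogram law then gives
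$$\|F-G\|_r^2\le2\big(\|F\|_r^2-\|G\|_r^2\big).\tag{17}$$

By Lemma 2, (16) and (17),
$$A(r/2)\le\|G\|_{r/2}+2^{n/2}\|F-G\|_r\le A(r)+C\sqrt r\,\big(A(r)+\Lambda\big).$$
Thus halving the radius multiplies $A+\Lambda$ by at most $1+C\sqrt r$. The product of these factors over $r=2^{-k}r_0$ converges, and $A(r_0)^2\le CE(u_0)$. So $A(2^{-k}r_0)$ is bounded, uniformly in $k$, $x_0$ and $t$.

By Lebesgue differentiation, $|\nabla u_t|$ is locally bounded, locally uniformly in $t>0$. By §2, the maps $u_t$ have locally Lipschitz representatives with locally uniform constants. For these representatives, (14) holds at every $x$. Hence $u$ is locally Lipschitz on $M\times(0,\infty)$. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[Ba] L. Barthélemy, Invariance d'un convexe fermé par un semi-groupe associé à une forme non-linéaire, *Abstr. Appl. Anal.* 1 (1996), 237–262.

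[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[HZZ] B.-X. Han, H.-C. Zhang, X.-P. Zhu, Lipschitz regularity of harmonic map heat flows from RCD spaces into CAT(0) spaces, arXiv:2608.03442.

[J] J. Jost, Nonlinear Dirichlet forms, in *New Directions in Dirichlet Forms*, AMS/International Press, 1998.

[KS] N. Korevaar, R. Schoen, Sobolev spaces and harmonic maps for metric space targets, *Comm. Anal. Geom.* 1 (1993), 561–659.

[LSSW] F.-H. Lin, A. Segatti, Y. Sire, C. Wang, Heat flow of harmonic maps into CAT(0)-spaces, arXiv:2601.18046.

[LW] F.-H. Lin, C. Wang, Remarks on the heat flow of harmonic maps into CAT(0)-spaces, arXiv:2603.10411.

[M] U. Mayer, Gradient flows on nonpositively curved metric spaces and harmonic maps, *Comm. Anal. Geom.* 6 (1998), 199–253.

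[O] E. M. Ouhabaz, Invariance of closed convex sets and domination criteria for semigroups, *Potential Anal.* 5 (1996), 611–625.

[RSSS] R. Rossi, G. Savaré, A. Segatti, U. Stefanelli, Weighted Energy-Dissipation principle for gradient flows in metric spaces, *J. Math. Pures Appl.* 127 (2019), 1–66; arXiv:1801.04988.

[ZZ] H.-C. Zhang, X.-P. Zhu, Lipschitz regularity of harmonic map heat flows into CAT(0) spaces, arXiv:2601.20579.
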